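\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\defstil}[1]{\textup{\textbf{#1}}}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}

\begin{document}

\title{The linear term in the average complexity of Heapsort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a law of large numbers for the positions at which the entries land during Heapsort. It implies that the average number of exchanges is $n\log_2 n+n\Psi(\log_2 n)+o(n)$ for a continuous periodic function $\Psi$, and gives similar formulas for the number of comparisons in standard and bottom-up Heapsort. These averages were previously known up to an error $O(n)$.
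\end{abstract}
\maketitle

\section{Introduction}

Heapsort, due to Williams \cite{Wil} and Floyd \cite{Flo}, sorts $n$ entries in two phases. The first phase builds a heap. It is the Novelli--Pak--Stoyanovskii algorithm with a binary tree in place of the Young diagram. It produces each heap equally often, and its average cost is well understood \cite{Knu,Dob,Weg}. The second phase repeatedly removes the least entry and repairs the heap by jeu de taquin. The first removal already destroys the uniform distribution, and this has obstructed the analysis. Schaffer and Sedgewick \cite{SS} showed that the average number of exchanges is asymptotic to $n\lg n$, where $\lg=\log_2$. An incompressibility argument of Munro, presented in \cite{LV}, gives $n\lg n+O(n)$. To our knowledge this error term has not been improved. The coefficient of $n$ is known from the simulations of Knuth \cite[Section 5.2.3]{Knu} and Wegener \cite{Weg}, but it has not been shown to have any limiting behaviour. For bottom-up Heapsort this is the term that measures the distance from the information-theoretic bound $\lg n!$.

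We show that the coefficient of $n$ is, up to $o(1)$, a continuous periodic function of $\lg n$. The same function governs the exchanges and the comparisons of both versions of the algorithm. The formulas hold on average and for almost all inputs. We also prove that the average number of upward comparisons per step of bottom-up Heapsort converges, as Wegener's simulations suggest.

Our starting point is the idea with which Neumann and Sulzgruber \cite{NS} analysed the Novelli--Pak--Stoyanovskii algorithm. The entries that drop past a given entry are interchangeable from its point of view. Hence the algorithm can be studied by a recursion over the size of the entries, instead of over time. For Heapsort this turns the second phase into an exact Markov chain, in which the step numbers slide down the tree. We show that this chain is close to a system of independent trees of bounded height. The exchange of time and size is akin to Fischer's symmetry theorem \cite{Fis}. Passing to a limit over the bottom levels of a heap is familiar from the work of Hayward and McDiarmid on repeated insertion \cite{HM}. We compare with a regular solution through relative entropy in the spirit of Yau \cite{Yau}, and our regularity bound follows the pattern of \cite{BKM}.

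Section~\ref{sec.alg} recalls the algorithm, and Section~\ref{sec.comp} states the results. In Section~\ref{sec.slide} we derive the Markov chain. The limit process is constructed in Section~\ref{sec.limit}, and the entropy estimate is the subject of Section~\ref{sec.ent}. The proof is completed in Section~\ref{sec.proof}. Section~\ref{sec.rem} collects some remarks.

\section{The Heapsort algorithm}\label{sec.alg}

In this section we fix our notation and describe the algorithm.

We regard $[n]=\{1,\dots,n\}$ as a binary tree with root $1$, in which $v^-=\lfloor v/2\rfloor$ is the parent of $v$. The subtree of $v$ has at most $2n/v$ nodes, and each set $Q$ of $k$ nodes satisfies
\begin{equation}\label{eq:hook}
\sum_{v\in Q}\log\frac{2n}{v}\leq k\log\frac{2en}{k}.
\end{equation}
A \defstil{heap} is a filling of the nodes with distinct \defstil{entries} that increase away from the root. By the hook-length formula for forests, the number of such fillings of a forest by $m$ given entries is $m!$ divided by the product of the subtree sizes. In particular there are at least $n!/(2e)^n$ heaps on $[n]$.

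To \defstil{drop} an entry is to exchange it with its smallest child until it has no smaller child. The first phase of Heapsort drops the entries of the nodes $n,n-1,\dots,1$ in turn. A uniformly random permutation thereby becomes a uniformly random heap $T_0$ with entries $1,\dots,n$ \cite[Section 5.2.3]{Knu}.

\begin{defn}[Selection phase]
For $1\leq j<n$, \defstil{step} $j$ turns $T_{j-1}$ into a heap $T_j$ on $[n-j]$ as follows. The last node $n+1-j$ is deleted. Its entry $y_j$ replaces the entry $j$ at the root and is dropped. The node $P_j$ at which $y_j$ comes to rest is its \defstil{landing position}. The \defstil{deadline} of a node $v$ is the step $\theta_v=n+1-v$.
\end{defn}

\begin{rem}\label{rem:basic}
The entry $T_j(v)$ is weakly increasing in $j<\theta_v$. An entry that is not being dropped can only move towards the root. Finally, $T_{j-1}$ can be recovered from $T_j$ and $P_j$. Thus $T_k$ and $(P_j)_{j>k}$ determine each other.
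\end{rem}

There are two common ways to find $P_j$. The \defstil{standard} version spends one comparison per child at every node on the way from the root to $P_j$, including $P_j$. The \defstil{bottom-up} version \cite{Weg} follows the smallest children down to a leaf, with one comparison at each node that has two children. It then climbs back, comparing $y_j$ with the entries on this path until it finds $P_j$.

\section{Complexity and the problem of the linear term}\label{sec.comp}

In this section we state the limit theorem for the landing positions and deduce the complexity of Heapsort from it. The average costs of the first phase are of the form $cn+o(n)$ with known constants \cite{Knu,Dob,Weg}, so we only count the selection phase.

\begin{defn}[Complexity]
Let $\mathsf{Ex}_n$ be the number of exchanges made while $y_1,\dots,y_{n-1}$ are dropped. Let $\mathsf{St}_n$ and $\mathsf{Bu}_n$ be the numbers of comparisons in the standard and the bottom-up version, and let $\mathsf{Up}_n$ be the part of $\mathsf{Bu}_n$ spent on climbing. Let $\mu_n$ be the measure on $[0,1]^2$ with mass $1/n$ at each point $(t,\xi)=(j/n,P_j/n)$.
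\end{defn}

\begin{thm}[Landing positions]\label{main}
There is an absolutely continuous probability measure $\mu$ on $[0,1]^2$ such that $\E|\mu_n(\varphi)-\mu(\varphi)|\to0$ for every continuous function $\varphi$. Moreover,
\begin{equation}\label{eq:ui}
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \E\int_{\xi<\eta}\log(1/\xi)\,d\mu_n=0.
\end{equation}
\end{thm}

\begin{cor}[Complexity Theorem]\label{cor:main}
There are a continuous function $\Psi$ of period $1$ and constants $\beta$ and $h$ such that
\begin{align*}
\mathsf{Ex}_n&=n\lg n+n\,\Psi(\lg n)+o(n),\\
\mathsf{St}_n&=2n\lg n+2n\big(\Psi(\lg n)+\beta\big)+o(n),\\
\mathsf{Bu}_n&=n\lg n+n\big(\Psi(\lg n)+1+2h\big)+o(n),\\
\mathsf{Up}_n&=(1+h)\,n+o(n).
\end{align*}
Each error term has expected absolute value $o(n)$. Explicitly,
\[
\Psi(x)=\int\big(\lfloor x+\lg\xi\rfloor-x\big)d\mu,\quad
\beta=\mu\{2\xi\leq1-t\},\quad
h=\int\Big\lfloor\lg\frac{1-t}{\xi}\Big\rfloor d\mu.
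\]
\end{cor}

We shall often use the argument of Schaffer, Sedgewick and Munro in the following form. Here $\Ent$ denotes the Shannon entropy.

\begin{lem}\label{lem:munro}
Let $0\leq k<n$. For $j>k$ let $f_j$ be a real function on $[n-j]$, which may depend on $P_{k+1},\dots,P_{j-1}$. Then
\[
\E\sum_{j>k}f_j(P_j)\leq\log(n-k)!-\Ent(T_k)+\E\sum_{j>k}\log\bigg(\frac1{n-j}\sum_{v}e^{f_j(v)}\bigg).
\]
In particular, let $0<\eta<1$, and let $Q_j$ be sets of at most $\eta n$ nodes, which may depend on $P_1,\dots,P_{j-1}$. Then
\begin{equation}\label{eq:munro}
\E\,|\{j:P_j\in Q_j\}|\leq\frac{4n}{\log(1/\eta)}.
\end{equation}
\end{lem}

\begin{proof}
By Remark~\ref{rem:basic}, the conditional entropies of the successive $P_j$ with $j>k$ add up to $\Ent(T_k)$. Gibbs' inequality, applied to each of them, gives the first claim. For the second take $k=0$ and $f_j=\log(1/\eta)\mathbf 1_{Q_j}$. Both $\log n!-\Ent(T_0)$ and $\sum_j\log(1+\frac n{n-j})$ are at most $n\log(2e)$.
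\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main} from Theorem~\ref{main}]
Step $j$ makes $\lfloor\lg P_j\rfloor$ exchanges. Suppose that the subtree of $P_j$ does not contain the node $n-j$. Then it is a perfect binary tree of height $h_j=\lfloor\lg((n-j)/P_j)\rfloor$. The standard version makes $2\lfloor\lg P_j\rfloor+2\cdot\mathbf 1_{h_j\geq1}$ comparisons. The bottom-up version makes $\lfloor\lg P_j\rfloor+h_j$ on the way down and $h_j+1$ on the way up. In the remaining steps these formulas are wrong by $O(1)$, and the expected number of such steps is $o(n)$ by \eqref{eq:munro}.

Thus the four formulas hold with $\mu_n$ in place of $\mu$. The integrands are bounded in absolute value by $1+\lg(1/\xi)$ and continuous off a Lebesgue null set. Theorem~\ref{main} therefore gives the claim along every subsequence on which $\lg n$ converges modulo $1$, and this suffices. Continuity of $\Psi$ follows by dominated convergence.
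\end{proof}

\section{Following the entries in order of size}\label{sec.slide}

In this section we describe the selection phase by a recursion over the entries. From now on we fix a small $\delta>0$ and set $S=1-\delta$. The letter $C$ denotes constants that depend only on $\delta$.

\begin{defn}[Slide]
Consider a rooted tree whose nodes have positive deadlines $\theta_v$ and \defstil{labels} $A_v\in[0,\infty]$. A node with label $\infty$ is \defstil{vacant}. The \defstil{path} of a node $w$ is the sequence $w=u_0,\dots,u_k$ obtained by passing from $u$ to its parent for as long as $u$ is not the root and $A_{u^-}<\theta_u$.

The \defstil{slide} at a non-vacant node $w$ \defstil{discards} the label $A_w$ and gives $u_i$ the label of $u_{i+1}$ for $i<k$. If $u_k$ is the root, then it receives a new finite label, which is at least its old one. Otherwise $u_k$ becomes vacant. The \defstil{cluster} of $v$ is the set of non-vacant nodes whose path ends at $v$.
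\end{defn}

We always start with all labels equal to $0$. By induction the label of a node never decreases, and the labels weakly increase along the path of a non-vacant node. A finite label at a node other than the root is less than the deadline of that node. We note the following consequence.
\begin{equation}\label{eq:cluster}
\parbox{0.82\textwidth}{If the cluster of $v$ contains a node other than $v$, then all labels in the cluster are less than the deadline of some child of $v$.}
\end{equation}
This will be used together with the function $G(x)=(2x)^{\lg(2x)}$. It is increasing and at least $1$ for $x\geq\frac12$, and $2x\,G(x/2)\leq G(x)$ for $x\geq1$.

We return to Heapsort. For $0\leq b<n$ let
\[
A_v(b)=\min\{j<\theta_v:\ T_j(v)>b\},
\]
where $\min\emptyset=\infty$. Given $T_0$, choose nodes $w_1,\dots,w_n$ independently, with $w_b$ uniform in the subtree of $T_0^{-1}(b)$. The next proposition is our counterpart of \cite[Proposition 4.1]{NS}.

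\begin{prop}\label{prop:slide}
Let $1\leq b<n$.
\begin{enumerate}
\item The labelling $A(b)$ arises from $A(b-1)$ by slides with disjoint paths, which we call the \defstil{slides of $b$}. The first starts at $w_b$. One of them vacates $n+1-j$ if and only if $y_j=b$. In that case the next starts at $P_j$, which is the only node with label $j$. The last gives the root the label $b$. Hence $w_1,\dots,w_b$ determine the whole motion of the entries $1,\dots,b$.
\item Given $w_1,\dots,w_{b-1}$, the node $w_b$ is uniform among the $n-b+1$ nodes with label $0$ in $A(b-1)$.
\item Let $b,j\leq Sn$ and $w\in[n]$. Given $w_1,\dots,w_{b-1}$, the event $y_j=b$ and the event that a slide of $b$ starts at $w$ each have probability at most $C/n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Only the nodes that hold $b$ in some $T_j$ change their label. Starting from its position in $T_0$, or from a landing position, $b$ climbs through nodes $u_0,\dots,u_k$. Say it arrives there at the steps $j_0<\dots<j_k$. By Remark~\ref{rem:basic} it never returns to any of these nodes. We have $A_{u_i}(b-1)=j_i$ for all $i$, and $A_{u_i}(b)=j_{i+1}$ for $i<k$. The label $A_{u_k}(b)$ is $b$ if $u_k$ is the root, and $\infty$ otherwise.

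While $b$ is at $u$, the parent holds a smaller entry. So $b$ climbs on before $u$ is deleted if and only if $A_{u^-}(b-1)<\theta_u$. Thus each climb is a slide. The first one may be prolonged down to $w_b$, since all labels there are $0$. Each positive label enters once, through the root, and so occurs at most once.

(2) The nodes with label $0$ form a union of full subtrees. Redistributing the entries $b,\dots,n$ among these subtrees, while keeping the relative order within each, preserves the conditional law of $T_0$. So $b$ is at the root of a given subtree with probability proportional to its size.

(3) Let $a(v)$ be the number of choices of $w_b$ for which a slide of $b$ vacates $v$. This slide starts in the cluster of $v$. A node of the cluster with label $0$ contributes at most $1$ to $a(v)$, and a node with label $i>0$ at most $a(n+1-i)$. We claim that $a(v)\leq G(n/v)$, and use downward induction on $v$. If the cluster is contained in $\{v\}$, this is clear because $n+1-i>v$. Otherwise \eqref{eq:cluster} gives $n+1-i>2v$ for all its labels, so
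\[
a(v)\leq(2n/v)\,G(n/2v)\leq G(n/v).
\]
By (2), the event $y_j=b$ has probability at most $G(1/\delta)/(\delta n)$. A slide of $b$ starts at $w$ only if $w_b=w$, or $y_i=b$ for $i=A_w(b-1)$. The second bound follows.
\end{proof}

Next we show that the entries above $Sn$ contribute little.

\begin{lem}\label{lem:large}
Let $J=\{j:y_j>Sn\}$. Then
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1n\,\E\sum_{j\in J}\log\frac{2n}{P_j}=0.
\]
\end{lem}

\begin{proof}
Call a quantity negligible if it satisfies the same limit relation. Let $k=\lfloor Sn\rfloor$ and $m=n-k$. An entry that lands at $P_j\leq n-j-\sqrt\delta n$ is not dropped again during the next $\sqrt\delta n$ steps. By \eqref{eq:munro},
\[
\E|J|\leq m\big(1+\delta^{-1/2}\big)+4n\big/\log\big(1/(2\sqrt\delta)\big),
\]
which is negligible.

For $j\in J$ with $j\leq k$, step $j$ replaces an entry at most $k$ by an entry above $k$ at exactly one node $v_j$. This is the node with label $j$ in $A(k)$, and $P_j$ lies in its subtree. The $v_j$ are distinct, so $\E\sum\log(2n/v_j)$ is negligible by \eqref{eq:hook} and concavity. This settles the steps $j\leq k$.

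Given $w_1,\dots,w_k$, the heap $T_0$ is uniform among at least $m!\,(2en/m)^{-m}$ heaps. It is then determined by $T_k$ and by the positions of the $P_j$ in the known subtrees of the $v_j$. Hence $\log m!-\Ent(T_k)$ is negligible. Apply Lemma~\ref{lem:munro} with $f_j(v)=\frac12\log((n-j)/v)$, for which the average of $e^{f_j}$ is at most $2$. We find that $\E\sum_{j>k}\log((n-j)/P_j)$ is negligible. So is $\sum_{j>k}\log(2n/(n-j))$, by \eqref{eq:hook}.
\end{proof}

By Proposition~\ref{prop:slide}(3), the expected number of steps $j\notin J$ with a given landing position is at most $C$. Together with Lemma~\ref{lem:large} this proves \eqref{eq:ui}.

\section{The limit process}\label{sec.limit}

In this section we model the bottom levels of the heap by trees in which slides occur at prescribed rates. We then choose the rates so that an entry dropped at time $t$ has the law of the entry of a node deleted at time $t$.

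Let $H$ be an integer with $2^{-H}<\delta/2$. For $u\in[2^{-H-1},2^{-H})$ let $\mathcal T_u$ be the perfect binary tree with depths $0,\dots,H$. A node at depth $k$ has \defstil{position} $2^ku$ and deadline $1-2^ku$.

Fix for the moment $\gamma\in(0,1]$ and a continuous function $V\geq1$ on $[0,S]$. Until we choose them, the constants $C$ do not depend on $\gamma$ or $V$. They never depend on $H$. A \defstil{rate function} is a Borel function $\lambda\geq0$ on $[0,S]^2$ such that
\[
\lambda(0,s)=\frac1{1-s},\qquad
\lambda(t,s)\leq\frac{G(1/(1-t))}{1-s},\qquad
|\lambda(t,s)-\lambda(t',s)|\leq V(s)|t-t'|^\gamma .
\]
The last condition is only required when $t$ and $t'$ lie in the same interval $(1-2^{-i},1-2^{-i-1}]$. We put $\lambda(\infty,s)=0$. The \defstil{$\lambda$-process} on $\mathcal T_u$ runs in continuous time $s\in[0,S]$. The slide at $w$ occurs at rate $\lambda(A_w,s)$, and the new label of the root is the current time.

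We first prove a stability estimate that is uniform in $H$. Let $F$ be a finite forest of trees $\mathcal T_u$. Let $A'$ be a labelling of $F$ that evolves by slides, with the following properties.
\begin{itemize}
\item Its deadlines satisfy $|\theta'_v-\theta_v|<\varepsilon\leq\delta/2$, and its finite labels lie in $[0,S]$.
\item With at most $\alpha|F|$ exceptions, the new root labels differ from the current time by at most $\alpha$, where $0\leq\alpha\leq1$.
\item The slide at $w$ has a predictable intensity $r_w(s)$ in some filtration.
\end{itemize}
We construct a second process $A$ with the deadlines $\theta_v$. It copies each slide of $A'$ at $w$ with probability $\min(1,\lambda(A_w,s)/r_w)$, and makes additional slides at $w$ at rate $(\lambda(A_w,s)-r_w)^+$. Then $A$ consists of independent $\lambda$-processes. A slide of either process is \defstil{matched} if the other makes a slide with the same path at the same time. Let $N(s)|F|$ be the expected number of unmatched slides up to time $s$.

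The \defstil{cuts} of a tree of $F$ are the numbers $1-2^{-i}\leq S$ with $i\geq0$, and the numbers $\theta\pm\varepsilon$ for its deadlines $\theta\leq S+\varepsilon$. There are at most $C$ of them. On the labels of this tree we use the metric
\[
d_s(a,a')=\min\big(1,V(s)|a-a'|^\gamma\big)+\sum_{\text{cuts }x}|\mathbf 1_{a\leq x}-\mathbf 1_{a'\leq x}|,
\]
with $d_s(\infty,\infty)=0$. Let $\rho_w(s)$ be $d_s(A_w,A'_w)$, increased by $1$ if the paths of $w$ in the two processes differ. Since $|\lambda(a,s)-\lambda(a',s)|\leq Cd_s(a,a')$, unmatched slides start at $w$ with intensity at most
\begin{equation}\label{eq:unmatched}
|r_w(s)-\lambda(A'_w,s)|+C\rho_w(s).
\end{equation}
Put $L(s)=(1+\log V(s))/\gamma$ and $\psi(x)=x(1+\log^+(1/x))$. The function $\psi$ is increasing.

\begin{lem}[Stability]\label{lem:stab}
For all $s$, the average $\rho(s)=|F|^{-1}\E\sum_w\rho_w(s)$ satisfies
\[
\rho(s)\leq C\big(\varepsilon+V(s)\alpha^\gamma+\psi(N(s))+L(s)N(s)\big).
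\]
\end{lem}

\begin{proof}
Fix $s$, and abbreviate $d=d_s$, $V=V(s)$ and $N=N(s)$. We follow the sum $\Phi=\sum_vd(A_v,A'_v)$ from time $0$ to time $s$.

A matched slide moves pairs of labels together. It can increase $\Phi$ only through the new root labels. The slides of $A$ have rate at most $C$ per node, and the times within $\alpha$ of a cut have measure at most $C\alpha$. So the expected total increase is at most $C|F|V\alpha^\gamma$.

An unmatched slide increases $\Phi$ by at most the sum, over its path, of the distances between old and new labels. The labels increase along the path. Hence each cut is crossed at most once, and at most one label becomes $\infty$. These terms contribute at most $CN|F|$ in expectation.

For the remaining terms consider the nodes of depth $H-k$. There are at most $2^{-k}|F|$ of them, and each slide meets at most one. In each process the finite increments of the label of a node add up to at most $1$. By Jensen's inequality these nodes contribute at most $N|F|\min(1,V(2^{1-k}/N)^\gamma)$ in expectation. Summing over $k$ gives
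\[
\E\,\Phi\leq C|F|\big(V\alpha^\gamma+\psi(N)+L(s)N\big).
\]

Suppose that the two paths of $w$ differ. Then $w$ lies in the subtree of a node $v$ for which exactly one of $A_{v^-}<\theta_v$ and $A'_{v^-}<\theta'_v$ holds. Nodes with $\theta_v>S+\varepsilon$ are never vacated, and both inequalities hold for them. So $\theta_v\leq S+\varepsilon$, and the subtree of $v$ has at most $C$ nodes. Moreover, either $d(A_{v^-},A'_{v^-})\geq1$, or $A_{v^-}$ is positive and within $\varepsilon$ of $\theta_v$. Positive labels of $A$ are times of slides, so the second case occurs at most $C\varepsilon|F|$ times in expectation.
\end{proof}

Each $t\in(0,S]$ is the deadline of the nodes of exactly one depth in exactly one tree $\mathcal T_u$. Let $v$ be such a node, and let $\Gamma\lambda(t,\cdot)$ be the hazard rate of the time at which the $\lambda$-process vacates $v$. That is,
\begin{equation}\label{eq:Gamma}
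\Gamma\lambda(t,s)=\frac{\E\sum_{w\text{ in the cluster of }v}\lambda(A_w,s)}{\mathbb P(A_v<\infty)},
\end{equation}
with all labels taken at time $s$. Put $\Gamma\lambda(0,s)=1/(1-s)$. The subtree of $v$ has at most $2/(1-t)$ nodes. With probability at least $1/C$ no slide starts in it, so the denominator is at least $1/C$.

\begin{prop}\label{prop:fix}
There are $\gamma$ and $V$, depending only on $\delta$, such that for every $H$ exactly one rate function satisfies $\Gamma\lambda=\lambda$.
\end{prop}

\begin{proof}
We first show that $\Gamma\lambda$ is a rate function. The upper bound follows from \eqref{eq:cluster} as in Proposition~\ref{prop:slide}(3), because the children of $v$ have deadline $1-2(1-t)$.

Let $t\neq t'$ lie in the same interval $(1-2^{-i},1-2^{-i-1}]$. They belong to the same depth in two trees whose deadlines differ by less than $\varepsilon=2|t-t'|/\delta$. Assume that $\varepsilon\leq\delta/2$, and couple the two $\lambda$-processes as above, with $\alpha=0$. The numerators in \eqref{eq:Gamma} differ by at most $C\,\E\sum_w\rho_w(s)$, summed over the subtree of $v$, and so do the denominators. There are at least $|F|/C$ choices of $v$. Averaging over them gives
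\[
|\Gamma\lambda(t,s)-\Gamma\lambda(t',s)|\leq C\rho(s).
\]

The function $Z=N+\varepsilon$ is at most $C$. By \eqref{eq:unmatched} and Lemma~\ref{lem:stab},
\[
Z'\leq C_0Z\big(\log^+(1/Z)+L\big),
\]
where $C_0$ depends only on $\delta$. Choose $\gamma=e^{-C_0}/2$. Integrating the resulting linear inequality for $\log^+(1/Z)$ yields $Z(s)\leq C\varepsilon^{2\gamma}\exp(C\int_0^sL)$. Lemma~\ref{lem:stab} also gives $\rho\leq CL\sqrt Z$. Therefore
\[
|\Gamma\lambda(t,s)-\Gamma\lambda(t',s)|\leq CL(s)\exp\Big(C\int_0^sL\Big)|t-t'|^\gamma .
\]
For $\varepsilon>\delta/2$ this holds as well, since $\Gamma\lambda\leq C$. Now take $V(s)=\exp(Ke^{Ks})$ with $K\geq1$. Then $L(s)\leq2Ke^{Ks}/\gamma$ and $\int_0^sL\leq2e^{Ks}/\gamma$. So the factor in front of $|t-t'|^\gamma$ is at most $V(s)$, provided that $K$ is large in terms of $\delta$.

Next let $\lambda$ and $\lambda'$ be rate functions. Couple their processes on the same tree until they first differ. The positive labels in the cluster of $v$ are less than $t$ and have bounded density. With a constant $C_H$ that may depend on $H$, we obtain
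\[
|\Gamma\lambda-\Gamma\lambda'|(t,s)\leq C_H\int_0^s\sup_{a}|\lambda-\lambda'|(a,\sigma)\,d\sigma+C_H\int_0^t|\lambda-\lambda'|(a,s)\,da .
\]
Hence $\Gamma$ is a contraction for the supremum norm with weight $e^{-\kappa t-\kappa's}$, if first $\kappa$ and then $\kappa'$ is chosen large. The rate functions form a non-empty complete space in this norm.
\end{proof}

From now on $\lambda$ is this fixed point. We have $V,L\leq C$.

\section{An entropy estimate}\label{sec.ent}

In Heapsort the label $j$ is discarded exactly when the node $n+1-j$ is vacated. In this section we hide this link by perturbing the times of the slides. We then show that the labels are discarded almost independently of each other.

Fix a large integer $M$ and let $n\to\infty$. Put $\ell=\lceil\sqrt{\log n}\,\rceil$, and let $n'$ be the largest multiple of $M\ell$ not exceeding $Sn$. We divide $[n']$ into \defstil{windows} of $\ell$ consecutive integers, and also into \defstil{periods} $1,\dots,M$ of $n'/M$ consecutive integers. The integers above $n'$ form the period $\infty$. We identify $\{a+1,\dots,b\}$ with the time interval $(a/n,b/n]$, so a finite period has length $\Delta=n'/(Mn)$. Let $c_j$ be the period that contains $y_j$. For a window $I$ let $\hat\nu_I$ be the empirical law of $(c_j)_{j\in I}$.

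The nodes below $\lceil\sqrt n\,\rceil$ form the \defstil{crown}. Removing it leaves subtrees with $O(\sqrt n)$ nodes each, which we call \defstil{blocks}. The \defstil{twigs} are the subtrees that remain when all nodes below $\lfloor\delta n/2\rfloor$ are removed. They have at most $C$ nodes each. A twig is \defstil{tied} if it meets slides of two distinct entries of the same finite period. A window $I$ is \defstil{good} if the following hold for a suitable constant $C$, and \defstil{bad} otherwise.
\begin{enumerate}
\item[(a)] The nodes $P_j$, $j\in I$, lie in distinct blocks, and none of these blocks contains a node with deadline in $I$.
\item[(b)] We have $\hat\nu_I(c)\leq C\Delta$ for $c\leq M$, and $\hat\nu_I(\infty)\geq1/C$.
\end{enumerate}

\begin{lem}\label{lem:rare}
The expected number of tied twigs is at most $Cn/M$. The expected number of steps in bad windows is $o(n)$.
\end{lem}

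\begin{proof}
A slide that meets a twig starts in it. By Proposition~\ref{prop:slide}(3), a twig is tied with probability at most $M(C\Delta)^2\leq C/M$.

To satisfy (a), each $P_j$ has to avoid $O(\ell\sqrt n)$ nodes that are determined by the earlier landing positions. By \eqref{eq:munro}, the windows that violate (a) contain $O(\ell n/\log n)=o(n)$ steps in expectation. If (a) holds, then the entries $y_j$, $j\in I$, are distinct.

Let $D_b$ be the number of distinct entries at most $b$ among the $y_j$, $j\in I$. Given $w_1,\dots,w_{b-1}$, we have $D_b=D_{b-1}+1$ with probability at most $C(\ell-D_{b-1})/n$. The martingale part of $D$ has variance $O(\ell)$. So with probability $1-o(1)$ we have, for all $a<b\leq n'$,
\[
D_b-D_a\leq C(\ell-D_a)(b-a)/n+\ell^{2/3}.
\]
Then $D$ grows by at most $2C\Delta\ell$ in each period. Also, $\ell-D$ is at worst halved, up to $\ell^{2/3}$, on each interval of length $n/(2C)$. Together with (a) this implies (b).
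\end{proof}

We distinguish two kinds of slides within the blocks. Let $j\leq n'$. If $P_j$ lies in a block, then step $j$ moves an entry $z_j>j$ from the root of this block into the crown. The part within the block of the corresponding slide of $z_j$ is the \defstil{outer slide} of step $j$. It gives the root of the block the label $j$. Let $x_j$ be its starting node. If $P_j$ lies in the crown, put $x_j=P_j$.

The \defstil{inner slides} are the slides of entries $b\leq n'$ that vacate a node. The vacated node has deadline less than $b$. Hence an inner slide lies in a twig, together with the parent of the vacated node.

\begin{lem}\label{lem:order}
Perform all outer slides, and the inner slides of some of the twigs, on the blocks. Suppose that the outer slides of each block keep their order, and that each inner slide comes after all outer and inner slides of smaller entries that meet its twig. Then each slide has the same path, and moves the same labels, as in Proposition~\ref{prop:slide}.
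\end{lem}

\begin{proof}
Once $A_{u^-}\geq\theta_u$ holds, it persists, and no later outer slide meets the subtree of $u$. So in the original order, the outer slides through any given node precede the inner ones. Hence the new order preserves the order of the slides through each node. The omitted slides through the node come last, apart from first slides of entries that start in the crown, and these change no label in a block.

It follows that moving labels along the original paths, in the new order, moves the same labels. These paths are also the ones that the definition of a slide prescribes. Indeed, an inner slide ends at $u$ because a slide of a smaller entry has raised $A_{u^-}$ to at least $\theta_u$, and that slide has already been performed.
\end{proof}

\begin{defn}[Perturbed process]
We define a random set $\Pi$ of \defstil{events}, each consisting of a node and a time. For $j\leq n'$ there is an event at $x_j$, at an independent uniform time in the window of $j$. In a bad window these times are then rearranged to increase with $j$. For each inner slide in a twig that is not tied there is an event at its starting node, at an independent uniform time in the period of its entry.

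The process $A'$ on the blocks makes a slide at each event outside the crown, with respect to the deadlines $\theta_v/n$. If the event of step $j$ is the $i$-th in time among the events of the steps $1,\dots,n'$, then its new root label is $i/n$.
\end{defn}

Here $i=j$ in a bad window. In a good window $i$ and $j$ compare in the same way with all deadlines of the block, by (a). The hypotheses of Lemma~\ref{lem:order} hold, since $j<z_j$ and the twigs used are not tied. So $A'$ reproduces the original slides, with the labels divided by $n$ and permuted within windows.

Let $\nu_0$ give mass $\Delta$ to each finite period and the remaining mass to $\infty$. Put
\[
\nu_I=(1-1/M)\,\hat\nu_I+\nu_0/M
\]
for good windows, and $\nu_I=\nu_0$ for bad ones. Consider a random time that lies in period $c$ with probability $\nu_I(c)$ and is uniform within each finite period. For a label $a$ in the window $I$, let $\hat\lambda(a,\cdot)$ be its hazard rate. Put $\hat\lambda(0,s)=1/(1-s)$ and $\hat\lambda(\infty,s)=0$. By (b) we have $\hat\lambda\leq C$.

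Let $Y$ consist of the set of bad windows and of the laws $\nu_I$. Given $Y$, the point process $\Pi$ has a density. So it has intensities $r_w(s)$ in the filtration generated by $Y$ and the past of $\Pi$. The process $A'$ is adapted to this filtration.

\begin{prop}\label{prop:ent}
With the sum taken over the nodes of the blocks,
\[
\E\int_0^{n'/n}\sum_w\big|r_w(s)-\hat\lambda(A'_w,s)\big|\,ds\leq Cn\sqrt{\frac{\log M}{M}}+o(n).
\]
\end{prop}

\begin{proof}
Write $\mathcal E$ for error terms of size $Cn\log M/M+o(n)$. Put $\hat r_w=\hat\lambda(A'_w,s)$ in the blocks and $\hat r_w=1$ in the crown. The conditional density $p$ of $\Pi$ given $Y$ satisfies
\[
\log p=\sum_{(w,s)\in\Pi}\log r_w(s)-\int\sum_wr_w(s)\,ds;
\]
see \cite[Section 7.3]{DV}. Define $q$ by the same formula with $\hat r$ in place of $r$. Then
\[
\E\log\frac pq=\E\int\sum_w\Big(r_w\log\frac{r_w}{\hat r_w}-r_w+\hat r_w\Big)\geq\E\int\sum_w\big(\sqrt{r_w}-\sqrt{\hat r_w}\big)^2 .
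\]
There are at most $2n$ events, so $\E\int\sum_w(r_w+\hat r_w)\leq Cn$. By the Cauchy--Schwarz inequality it suffices to show that $\E\log(p/q)\leq\mathcal E$. We compare both $\log p$ and $\log q$ with
\[
\Xi=(n-n')\log\Big(1-\frac{n'}n\Big)+\sum_I\sum_{j\in I}\log\nu_I(c_j)+|\{j\leq n':c_j\neq\infty\}|\log\frac1\Delta .
\]

\emph{The lower bound for $q$.} Call a step $j\leq n'$ \defstil{regular} if it introduces a label that $A'$ discards in period $c_j$. For $c_j=\infty$ this means that the label is not discarded. The label of step $j$ is discarded by the slide of $y_j$ that starts at $P_j$. So a step can be irregular in only three ways.
\begin{itemize}
\item The node $P_j$ lies in the crown.
\item The slide is an inner slide in a tied twig.
\item The slide is the outer slide of a step $i\leq n'$ such that $i$ and $z_i$ lie in different periods.
\end{itemize}
In the last case $z_i$ is in the crown at the end of the period of $i$, so this happens $O(M\sqrt n)$ times. By Lemma~\ref{lem:rare} the expected number of irregular steps is at most $Cn/M+o(n)$.

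The crown contributes the factor $e^{-O(\sqrt n)}$ to $q$, and the rest of $q$ factors over the labels. A label $0$ contributes $1$ if it is discarded, and $1-n'/n$ otherwise. The number of surviving zeros is at most $n-n'$ plus the number of omitted inner slides. A label from the window $I$ contributes at least $\nu_I(c)/\Delta$ if it is discarded in period $c$, and at least $\nu_I(\infty)$ if it survives. All values of $\nu_I$ are at least $1/(CM^2)$, so each irregular step costs at most $C\log M$. Therefore
\[
\E\log q\geq\E\,\Xi-\mathcal E .
\]

\emph{The upper bound for $p$.} Let $X$ record the set $\{x_j:j\in I\}$ for each good window and the sequence $(x_j)_{j\in I}$ for each bad one. For each period, let it also record the set of starting nodes of the inner slides in $\Pi$. One obtains $X$ from $\Pi$ and $Y$ by running $A'$. Given $X$ and $Y$, the times are uniform as described in the definition. With $n_1$ the number of bad windows and $n_2$ the number of inner slides in $\Pi$, we get
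\begin{equation}\label{eq:p}
\E\log p=-\Ent(X\mid Y)+n'\log\frac n\ell+\E\,n_1\log\ell!+\E\,n_2\log\frac1\Delta .
\end{equation}
Note that $n_2\leq|\{j\leq n':c_j\neq\infty\}|$, and that $\Ent(Y)=O(Mn\log\ell/\ell)=o(n)$.

To bound $\Ent(X\mid Y)$ from below, we reconstruct $\mathbf w=(w_1,\dots,w_{n'})$. Let $W$ consist of the following data.
\begin{itemize}
\item The entries $b$ in the crown of $T_0$, with their nodes $w_b$.
\item The tied twigs, each with the ordered list of the paths and periods of its inner slides.
\item The items $x_j$ of $X$ that belong to irregular steps, with their values $c_j$.
\end{itemize}
The first part has entropy $O(\sqrt n\log n)$. The other two select on average at most $Cn/M+o(n)$ out of at most $n$ items, and attach to each one of at most $M^C$ values. Hence $\Ent(W\mid X,Y)\leq\mathcal E$.

Given $X$ and $Y$, we may run $A'$ with any admissible times. Together with $W$ this reveals the periods $c_j$ in two ways. First, $c_j$ is the period in which the node $n+1-j$ is vacated, so we learn the sequence $(c_j)$. Second, for each item $x_j$ of $X$ we see when the label it introduces is discarded, so we learn the period attached to this item. In a good window $I$ the two must agree. This leaves at most $\prod_c(\ell\hat\nu_I(c))!$ possibilities for the sequence $(x_j)_{j\in I}$.

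Once the whole sequence $(x_j)$ is known as well, so is $\mathbf w$. Indeed, Lemma~\ref{lem:order} then gives every outer and inner slide with its exact labels. We also know the route of each step through the crown. So the entry $b\leq n'$, which is the root entry of $T_{b-1}$, can be traced back either to the crown of $T_0$ or to an outer slide. If this slide discards $0$, then it starts at $w_b$. If it discards $i>0$, we continue with the inner slide that vacates $n+1-i$, and so on.

By Proposition~\ref{prop:slide}(2) we have $\Ent(\mathbf w)=\log(n!/(n-n')!)$. It follows that
\[
\Ent(X\mid Y)\geq\log\frac{n!}{(n-n')!}-\E\sum_{I\text{ good}}\sum_c\log(\ell\hat\nu_I(c))!-\mathcal E .
\]
By Stirling's formula the inner sum is at most
\[
\ell\log(\ell/e)+\sum_{j\in I}\log\nu_I(c_j)+O(\ell/M+M\log\ell).
\]
For a bad window the same expression bounds $\log\ell!$, up to an error $C\ell\log M$. Finally,
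\[
n'\log\frac ne-\log\frac{n!}{(n-n')!}=(n-n')\log\Big(1-\frac{n'}n\Big)+O(\log n).
\]
Substituting into \eqref{eq:p} gives $\E\log p\leq\E\,\Xi+\mathcal E$.
\end{proof}

\section{The proof}\label{sec.proof}

In this section we couple the perturbed process with the limit process and prove Theorem~\ref{main}. We let $n\to\infty$, then $M\to\infty$, and finally $H\to\infty$. The symbol $o(\cdot)$ now refers to the first two limits.

Consider the subtrees of the nodes $v\in[2^{-H-1}n,2^{-H}n)$. All but at most two of them are perfect of height $H$. We ignore the exceptions, which have a bounded number of nodes, and identify the others with the trees $\mathcal T_{v/n}$. They form a forest $F$ with $|F|\geq n/2$.

The restriction of $A'$ to $F$ satisfies the assumptions of Lemma~\ref{lem:stab} with $\varepsilon=2^{H+1}/n$ and $\alpha=2^{1-H/2}$. To check the second value, note that at most $2^{-H}n$ nodes lie above $F$, and that each holds one label at a time. So at most $2^{-H/2}n$ labels spend more time than $2^{-H/2}$ there. We couple $A'$ with independent $\lambda$-processes $A$ as in Section~\ref{sec.limit}. Let $nN_c$ be the expected number of unmatched slides up to the end of period $c$. Note that $N_c\leq C$.

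\begin{prop}\label{prop:couple}
We have $\displaystyle\lim_{H\to\infty}\limsup_{M\to\infty}\limsup_{n\to\infty}N_M=0$.
\end{prop}

\begin{proof}
Let $t_I$ be the right endpoint of the window $I$. Let $\nu^*_I(c)$ be the probability that a random time with hazard rate $\lambda(t_I,\cdot)$ lies in period $c$. For $c\leq M$ put
\[
e(I,c)=|\nu_I(c)-\nu_I^*(c)|.
\]
We write $\epsilon_c$ for non-negative numbers, which may change from line to line, such that $\sum_c\epsilon_c\leq C\alpha^\gamma+o(1)$.

\emph{Unmatched slides control $e$.} Consider the $\ell$ nodes with deadlines in $I$. Apart from those in tied twigs, $A'$ vacates $\ell\hat\nu_I(c)$ of them in period $c$. The process $A$ vacates $\ell\nu^*_I(c)$ of them, up to an error that is of smaller order than $\ell$ in mean as $n\to\infty$. This follows from $\Gamma\lambda=\lambda$, the continuity of $\lambda$ in $t$, and the independence of the trees. It can fail only for the boundedly many windows next to $S$ or to a point $1-2^{-i}$.

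Let $U(I,c)$ be the number of unmatched slides in period $c$ that vacate one of these $\ell$ nodes. By Lemma~\ref{lem:rare} and the definition of $\nu_I$,
\begin{equation}\label{eq:e}
\E\sum_{I,c}\big(\ell e(I,c)-U(I,c)\big)^+=o(n).
\end{equation}

\emph{Conversely, $e$ controls unmatched slides.} The densities that belong to the hazard rates $\lambda$ and $\hat\lambda$ are at most $C$, and the survival probabilities are at least $1/C$. So for a label $a$ in the window $I$ and a time $s$ in period $c$,
\[
|\hat\lambda(a,s)-\lambda(a,s)|\leq C\,\frac{e(I,c)}\Delta+C\sum_{c'\leq c}e(I,c')+\operatorname{err}(a,s).
\]
The deterministic error comes from replacing $a$ by $t_I$, and the density of $\lambda(t_I,\cdot)$ by its averages over the periods. By the piecewise continuity in $t$, these densities form a relatively compact family in $L^1$. Hence $\sum_a\int\operatorname{err}(a,s)\,ds=o(n)$.

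Each positive label occurs at most once in $A'$. Let $I_w$ be the window of the label $A'_w$. By \eqref{eq:unmatched}, unmatched slides start at $w$ during period $c$ with intensity at most
\begin{equation}\label{eq:int}
C\,e(I_w,c)/\Delta+g_w(s),
\end{equation}
where the first term is absent if $A'_w\in\{0,\infty\}$, and $g_w$ collects all other terms. Proposition~\ref{prop:ent}, Lemma~\ref{lem:stab} and \eqref{eq:e} give
\begin{equation}\label{eq:g}
\frac1n\,\E\int_{\text{period }c}\sum_wg_w(s)\,ds\leq C\Delta\psi(N_c)+\epsilon_c .
\end{equation}

\emph{Closing the loop.} The estimates \eqref{eq:e} and \eqref{eq:int} refer to the same period. We separate them by using that most labels sit at nodes with a much later deadline. Let $0<\eta<\delta/2$. Let $k_I$ be the number of labels from the window $I$ that enter a block containing a node $w$ with $|\theta_w/n-t_I|\leq\eta$.

These nodes $w$ form an interval of at most $2\eta n+1$ integers above $\delta n/2$. In this range each full level of a block is an interval of at least $\sqrt n/C$ integers. So the blocks concerned have at most $C\eta n$ nodes in total. The number $k_I$ is at most the number of events in these blocks during $I$. We bound its compensator by Proposition~\ref{prop:ent} and $\hat\lambda\leq C$. The variances of the martingale parts add up to at most $2n$ over the $n'/\ell$ windows. Hence
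\begin{equation}\label{eq:k}
\E\sum_I(k_I-C\eta\ell)^+=o(n).
\end{equation}

Let $\kappa>0$. A finite label is less than the deadline of its node. So for large $n$ we have at all times
\[
\sum_{w:\,I_w=I}e^{-\kappa\theta_w/n}\leq e^{-\kappa t_I}\big(\ell e^{-\kappa\eta}+2k_I\big).
\]
Now put
\[
R_c=\frac1n\,\E\sum_Ie^{-\kappa t_I}\ell e(I,c).
\]
A slide counted by $U(I,c)$ starts at a node $w$ with $\theta_w/n\leq t_I$. We combine \eqref{eq:e}--\eqref{eq:k} and use $\sum_ce(I,c)\leq2$ for the error in \eqref{eq:k}. This gives
\[
R_c\leq C\big(e^{-\kappa\eta}+\eta\big)R_c+C\Delta\psi(N_c)+\epsilon_c .
\]
Choose $\eta$ and then $\kappa$, depending only on $\delta$, such that the first coefficient is at most $\frac12$. Then $R_c\leq C\Delta\psi(N_c)+\epsilon_c$. Using \eqref{eq:int} and \eqref{eq:g} once more, we obtain
\[
N_c-N_{c-1}\leq Ce^\kappa R_c+C\Delta\psi(N_c)+\epsilon_c\leq C\Delta\psi(N_c)+\epsilon_c .
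\]
Since $N_c\leq C$, summation yields
\[
N_c\leq\epsilon+C\Delta\sum_{c'<c}\psi(N_{c'}),\qquad\epsilon=C\alpha^\gamma+o(1).
\]
Thus $N_M\leq Z(1)$, where $Z'=C\psi(Z)$ and $Z(0)=\epsilon$. As $\int_0^1dx/\psi(x)$ diverges, $Z(1)$ tends to $0$ with $\epsilon$. Neither $C$ nor $\gamma$ depends on $H$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be a Lipschitz function with $\varphi(0,\cdot)=0$. For a run of the $\lambda$-process on $\mathcal T_u$, let $\Sigma_u$ be the sum over its slides of $\varphi(a,\xi)$, where $a$ is the discarded label and $\xi$ is the position of the starting node. Its mean is continuous in $u$, because two such processes can be coupled to agree unless a label falls between two corresponding deadlines. Put
\begin{equation}\label{eq:mu}
\mu_{\delta,H}(\varphi)=\int_{2^{-H-1}}^{2^{-H}}\E\,\Sigma_u\,du .
\end{equation}
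By independence of the trees, the corresponding sum for $A$, divided by $n$, converges in mean to $\mu_{\delta,H}(\varphi)$.

The sums for $A$ and $A'$ differ through the unmatched slides, and through the labels that matched slides discard. The latter slides have rate at most $C$ per node, and their labels differ by at most $\rho_w$. By Proposition~\ref{prop:couple} and Lemma~\ref{lem:stab}, the mean difference divided by $n$ vanishes in the triple limit.

Let $\mu_n^\delta$ be the part of $\mu_n$ that comes from the steps with $y_j\leq Sn$. Each such step corresponds to a slide that starts at $P_j$ and discards $j$. The process $A'$ reproduces these slides, with labels changed by at most $\ell/n$ after scaling. The exceptions, in either direction, come from tied twigs, from the $O(M\ell)$ entries between $n'$ and $Sn$, from the $O(\sqrt n)$ outer slides with $z_j>n'$, and from landing positions outside $F$. By Lemma~\ref{lem:rare} and Proposition~\ref{prop:slide}(3), their expected number is at most $C2^{-H}n+o(n)$. Therefore
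\[
\lim_{H\to\infty}\ \limsup_{n\to\infty}\ \E\big|\mu_n^\delta(\varphi)-\mu_{\delta,H}(\varphi)\big|=0.
\]
So the numbers $\mu_{\delta,H}(\varphi)$ form a Cauchy sequence in $H$, and $\mu^\delta_n(\varphi)$ converges in mean to their limit. By Lemma~\ref{lem:large} we may let $\delta\to0$ in the same way. Hence $\mu_n(\varphi)$ converges in mean to a constant.

The first marginal of $\mu_n$ tends to the uniform law. So by approximation the same holds for every continuous $\varphi$, and the limits define a probability measure $\mu$.

Finally, let $O$ be a finite union of open rectangles with area less than $\eta^2$. Its vertical sections have length at most $\eta$, except over a set of measure less than $\eta$. By \eqref{eq:munro},
\[
\mu(O)\leq\liminf_{n\to\infty}\E\,\mu_n(O)\leq\eta+\frac4{\log(1/(2\eta))}.
\]
Thus $\mu$ is absolutely continuous. We proved \eqref{eq:ui} in Section~\ref{sec.slide}.
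\end{proof}

\section{Remarks}\label{sec.rem}

The proof identifies the limit of the landing positions as
\[
\mu=\lim_{\delta\to0}\ \lim_{H\to\infty}\mu_{\delta,H},
\]
where $\mu_{\delta,H}$ is given by \eqref{eq:mu} in terms of the fixed point of \eqref{eq:Gamma}. We have no closed form for $\mu$, and hence none for $\Psi$, $\beta$ or $h$. We also give no rate of convergence.

\begin{rem}
The measure $\mu$ does not depend on where $n$ lies between two powers of $2$. This is why $\mathsf{Up}_n/n$ converges along all $n$. Wegener's simulations \cite{Weg} suggest that $1+h$ is about $1.17$. The periodicity in the other formulas comes only from rounding $\lg P_j$ down to the depth of $P_j$.
\end{rem}

The Fourier coefficients of the fractional part function are all non-zero. So $\Psi$ is constant if and only if $\lg\xi$ is uniformly distributed modulo $1$ under $\mu$. We have not excluded this, but the simulations in \cite{Weg} show a small oscillation.

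\begin{conj}
The function $\Psi$ is not constant.
\end{conj}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{DV} D.~J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed., Springer, 2003.

\bibitem{Dob} E.~E. Doberkat, \emph{An average case analysis of Floyd's algorithm to construct heaps}, Inform. and Control \textbf{61} (1984), 114--131.

\bibitem{Fis} I. Fischer, \emph{A symmetry theorem on a modified jeu de taquin}, European J. Combin. \textbf{23} (2002), 929--936.

\bibitem{Flo} R.~W. Floyd, \emph{Algorithm 245: Treesort 3}, Comm. ACM \textbf{7} (1964), 701.

\bibitem{HM} R. Hayward and C. McDiarmid, \emph{Average case analysis of heap building by repeated insertion}, J. Algorithms \textbf{12} (1991), 126--153.

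\bibitem{Knu} D.~E. Knuth, \emph{The Art of Computer Programming}, Vol.~3, 2nd ed., Addison--Wesley, 1998.

\bibitem{LV} M. Li and P. Vit\'anyi, \emph{An Introduction to Kolmogorov Complexity and Its Applications}, 3rd ed., Springer, 2008, Chapter~6.

\bibitem{NS} C. Neumann and R. Sulzgruber, \emph{A complexity theorem for the Novelli--Pak--Stoyanovskii algorithm}, J. Combin. Theory Ser. A \textbf{135} (2015), 85--104.

\bibitem{SS} R. Schaffer and R. Sedgewick, \emph{The analysis of Heapsort}, J. Algorithms \textbf{15} (1993), 76--100.

\bibitem{Weg} I. Wegener, \emph{Bottom-up-Heapsort, a new variant of Heapsort beating, on an average, Quicksort (if $n$ is not very small)}, Theoret. Comput. Sci. \textbf{118} (1993), 81--98.

\bibitem{Wil} J.~W.~J. Williams, \emph{Algorithm 232: Heapsort}, Comm. ACM \textbf{7} (1964), 347--348.

\bibitem{Yau} H.-T. Yau, \emph{Relative entropy and hydrodynamics of Ginzburg--Landau models}, Lett. Math. Phys. \textbf{22} (1991), 63--80.

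\end{thebibliography}
\end{document}
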